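\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Rc}{R_{\textnormal{c}}}
\newcommand{\Rp}{R_{\textnormal{p}}}
\newcommand{\Mc}{M_{\textnormal{c}}}
\newcommand{\Mp}{M_{\textnormal{p}}}
\newcommand{\MMc}{\mathcal{M}_{\textnormal{c}}}
\newcommand{\MMp}{\mathcal{M}_{\textnormal{p}}}
\newcommand{\Cdet}{\mathscr{C}_{\textnormal{det}}}
\newcommand{\CO}{\mathscr{C}^{(O)}}
\newcommand{\Reg}{\mathscr{R}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Robust Broadcasting against a Cost-Constrained Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}
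\maketitle

\begin{abstract}
We study the deterministic-code capacity region of the two-receiver arbitrarily varying broadcast channel with degraded message sets under input and state constraints. Suppose that the cost of jamming the receiver that decodes only the common message is an affine function of its channel law. We then find the region in single-letter form, for all but one value of the jammer's budget. Without this assumption the region is uncomputable: no algorithm approximates it to within any fixed number of bits. This is so even if the channel to the other receiver is fixed and deterministic, and even though the region with shared randomness always has a single-letter formula.
\end{abstract}

\begin{IEEEkeywords}
Arbitrarily varying channel, broadcast channel, degraded message sets, state constraint, symmetrizability, uncomputability.
\end{IEEEkeywords}

\section{Introduction}

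A transmitter sends a common message to two receivers, observing $Y$ and $Z$, and a private message to the first of them. A jammer who knows the code, but not the messages, chooses the channel states subject to a cost constraint. The terminals share no randomness. We ask which rate pairs can be achieved.

Without a jammer the answer is due to K\"orner and Marton~\cite{KM}. For an unconstrained jammer Jahn~\cite{Jahn} found an inner bound, and Keresztfalvi and Lapidoth~\cite{KL} proved it tight when the channel to $Y$ does not vary. These results remove shared randomness by Ahlswede's method~\cite{Ahl78} of sending a key in a short prefix. Under a state constraint that method can fail, because the jammer can afford to destroy any short prefix.

For one receiver, Csisz\'ar and Narayan~\cite{CN} solved the constrained problem: the random-code formula holds, restricted to those input distributions that the jammer cannot afford to imitate. Hof and Bross~\cite{HB} took up the broadcast problem and obtained an inner bound. To our knowledge its capacity region has remained unknown. Related results are available for the multiple-access channel~\cite{PS} and for the scalar Gaussian broadcast channel~\cite{SG,HK}.

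We show that the Csisz\'ar--Narayan rule gives the broadcast capacity region under an assumption on the state cost that most standard channels satisfy. We then show that, without the assumption, neither this rule nor any other computable formula is correct. The second result already holds for the network of~\cite{KL} with one state constraint added. The difficulty arises because Receiver~$Z$ decodes only part of the codeword. The jammer then needs to imitate only a mixture of codewords, and the price of doing so depends on the long-range structure of the code.

Our coding scheme hides a key in the positions of a few pilot symbols, in the spirit of the control blocks of~\cite{GS} and the on--off patterns of~\cite{HK}. Our negative result rests on the undecidability of subgroup tests~\cite{BCLV,BCV}. Undecidability is known for network coding~\cite{Li} and, recently, for relay and interference networks; see~\cite{Wyd} and the work of Peng and others discussed there. Here the network has a single-letter capacity region when randomness is shared, and uncomputability comes solely from removing that randomness.

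\section{The Main Results}

An \emph{arbitrarily varying broadcast channel} (AVBC) has finite alphabets $\set X,\set Y,\set Z$, a finite state set $\set S$, and memoryless marginal laws $\W_s(y|x)$ and $\V_s(z|x)$. It is a \emph{semi-AVBC} if $\W_s$ does not depend on $s$. We are given costs $g\colon\set X\to[0,\infty)$ and $l\colon\set S\to[0,\infty)$, each with minimum zero, and budgets $\Gamma,\Lambda>0$. For a PMF $q$ on $\set S$ we write $\W_q$, $\V_q$, and $l(q)$ for the averages under $q$, and we define $g(P)$ likewise. Let $\set Q=\{q:l(q)\le\Lambda\}$. A sequence $\mathbf s\in\set S^n$ is \emph{admissible} if $\sum_i l(s_i)\le n\Lambda$.

A \emph{deterministic code} maps each message pair in $\MMc\times\MMp$ to a codeword satisfying $\sum_i g(x_i)\le n\Gamma$. Receiver~$Y$ guesses both messages and Receiver~$Z$ the common one. The pair $(\Rc,\Rp)$ is \emph{achievable} if there are codes whose rates tend to $(\Rc,\Rp)$, with $|\MMc|\to\infty$, and whose message-averaged error probability tends to zero uniformly over the admissible sequences. (The condition $|\MMc|\to\infty$ matters only when $\Rc=0$. It keeps Receiver~$Z$ in the problem.) The closure of the set of achievable pairs is denoted $\Cdet$. Information is measured in bits.

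For a PMF $p_{U,X}$, with $U$ finite and the outputs depending on $U$ only through $X$, let $\Reg(p_{U,X})$ be the set of nonnegative pairs satisfying
\begin{subequations}\label{eq:region}
\begin{align}
\Rc&\le\min_{q\in\set Q}I(U;Z_q),\\
\Rc+\Rp&\le\min_{q\in\set Q}I(U;Z_q)+\min_{q\in\set Q}I(X;Y_q|U),\\
\Rc+\Rp&\le\min_{q\in\set Q}I(X;Y_q),
\end{align}
\end{subequations}
where $Y_q$ and $Z_q$ are the outputs of $\W_q$ and $\V_q$.

A \emph{symmetrizer} of $\V$ is a family $(\J_x)_{x\in\set X}$ of PMFs on $\set S$ with $\V_{\J_{x'}}(\cdot|x)=\V_{\J_x}(\cdot|x')$ for all $x,x'$. As in~\cite{CN}, define
\[
\Lambda_\V(P)=\min_{\J}\sum_xP(x)\,l(\J_x),
\]
the minimum being over symmetrizers, and define $\Lambda_\W$ likewise. Each of these functions is either identically $+\infty$ or continuous and concave. Put
\begin{gather*}
\set P=\bigl\{P: g(P)\le\Gamma,\ \Lambda_\W(P)\ge\Lambda,\ \Lambda_\V(P)\ge\Lambda\bigr\},\\
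\CO=\bigcup_{p_{U,X}:\,p_X\in\set P}\Reg(p_{U,X}),\qquad
\Lambda^\star=\max_{P:\,g(P)\le\Gamma}\min\{\Lambda_\W(P),\Lambda_\V(P)\}.
\end{gather*}

We say that the cost is \emph{affine at $Z$} if $\bar l(\V)=\min\{l(q):\V_q=\V\}$ is affine on the convex hull of $\{\V_s\}$. This holds for every $l$ when the matrices $\V_s$ are affinely independent. It therefore holds for all two-state channels, for the additive channels $Z=X+s$, and for generic channels with $|\set S|\le|\set X|(|\set Z|-1)+1$. It also holds when $l(s)$ is a linear function of $\V_s$, such as an expected distortion.

\begin{theorem}\label{thm:formula}
Every AVBC satisfies $\Cdet\subseteq\CO$. If the cost is affine at $Z$ and $\Lambda\ne\Lambda^\star$, then
\[
\Cdet=\CO.
\]
In the definition of $\CO$ it suffices to take $|\set U|\le|\set X|+2|\set S|$.
\end{theorem}

No assumption is made on the channel to $Y$. As in~\cite{CN}, we do not settle the critical budget $\Lambda=\Lambda^\star$.

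\begin{theorem}\label{thm:uncomputable}
There is an algorithm that, given a Turing machine and an integer $\Delta\ge1$, produces a rational number $\beta$ and a semi-AVBC with a state constraint such that:
\begin{enumerate}
\item if the machine halts, some pair in $\Cdet$ satisfies $2\Rc+\Rp=\beta$;
\item otherwise, every pair in $\Cdet$ satisfies $2\Rc+\Rp\le\beta-\Delta$.
\end{enumerate}
The channel to $Y$ is deterministic, there is no input constraint, the state cost takes the values $0$ and $1$, and the budget and transition probabilities are rational.
\end{theorem}

Consequently no algorithm approximates $\Cdet$ to within any fixed number of bits. In particular, no general formula of the above type exists in which the number of letters and the sizes of the auxiliary alphabets are computable from the channel.

\begin{remark}
With finite-valued randomness shared by the terminals and hidden from the jammer, the capacity region of every AVBC is the union of $\Reg(p_{U,X})$ over $g(p_X)\le\Gamma$. This follows from Step~1 of Proposition~\ref{prop:inner} and from the second half of the converse below, with the shared randomness appended to $U$.
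\end{remark}

\section{Proof of the Capacity Formula}

We first study $\CO$, then prove an inner bound that holds for every AVBC, and finally prove the converse.

\begin{proposition}\label{prop:card}
For every $p_{U,X}$ there is a PMF with $|\set U|\le|\set X|+2|\set S|$ that has the same $X$-marginal and the same three minima in~\eqref{eq:region}. Hence $\CO$ is compact.
\end{proposition}
\begin{IEEEproof}
Replace $\set Q$ by its subset on which $q(s)\ge\delta$ for all $s$. There $I(U;Z_q)$ and $I(X;Y_q|U)$ are convex and differentiable in $q$. For fixed $p_X$, each is an average over $u$ of a function of $p_{X|U=u}$ and $q$. By Carath\'eodory's theorem, $|\set X|+2|\set S|$ values of $u$ suffice to preserve $p_X$ together with the value and gradient of each function at its minimizer. By convexity the minima are then preserved. Let $\delta\downarrow0$ and take a convergent subsequence. The minima converge because the mutual informations are continuous in $q$, uniformly in $p_{U,X}$.
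\end{IEEEproof}

\begin{lemma}\label{lem:duel}
Let $\{\V_s\}$ have input alphabet $\set A$, and let $P$ be a positive PMF on $\set A$ with $\Lambda_\V(P)>\Lambda$. There are $\delta>0$ and a function $t(a,a',z)=-t(a',a,z)$ such that
\[
\sum_{i=1}^n\sum_{a,z}P(a)\V_{s_i}(z|a)\,t(a,a_i',z)\ge n\delta
\]
for every admissible $\mathbf s$ and every $\mathbf a'$ whose type is sufficiently close to $P$.
\end{lemma}
\begin{IEEEproof}
The number $\Lambda_\V(P)$ is the minimum of $\sum\mu(a',s)l(s)$ over those $\mu\ge0$ with first marginal $P$ for which $P(a)\sum_s\mu(a',s)\V_s(z|a)$ is symmetric in $(a,a')$. The dual linear program maximizes $\sum P(a')b(a')$ over functions $b$ and antisymmetric $t$ with
\[
\sum_{a,z}P(a)\V_s(z|a)\,t(a,a',z)\ge b(a')-l(s)\quad\text{for all }a',s.
\]
The dual is feasible, so it has a feasible point of value above $\Lambda$, also when the primal is infeasible. Now sum over $i$.
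\end{IEEEproof}

We say that $\mathbf a$ \emph{beats} $\mathbf a'$ given $\mathbf z$ if $\sum_i t(a_i,a_i',z_i)>0$. Two sequences never beat each other. Define also
\[
\underline\Lambda_\V(P)=\min_{\J}\ \bar l\Bigl(\sum_xP(x)\V_{\J_x}\Bigr),
\]
again over symmetrizers $\J$.

\begin{proposition}\label{prop:inner}
For any AVBC, if $P=p_X$ satisfies $g(P)<\Gamma$, $\Lambda_\W(P)>\Lambda$, and $\underline\Lambda_\V(P)>\Lambda$, then $\Reg(p_{U,X})\subseteq\Cdet$.
\end{proposition}
\begin{IEEEproof}
Choose $R_0,R_1\ge0$ so that $R_0$, $R_1$, and $R_0+R_1$ are each either zero or strictly below, respectively, $\min I(U;Z_q)$, $\min I(X;Y_q|U)$, and $\min I(X;Y_q)$. Since common bits can carry private data, it suffices to achieve $(1-\eta)(R_0,R_1)$ for all small $\eta>0$.

\emph{Step 1: A permuted code with pilots.}
For small $\eta$, the rate conditions persist when $\set Q$ is enlarged to $\{q:l(q)\le\Lambda/(1-2\eta)\}$. Universal superposition coding~\cite{KS} then gives codes of length $n_1=\lfloor(1-\eta)n\rfloor$ and rates $(R_0,R_1)$ with the following properties. All codewords have one type, which tends to $P$. The decoders do not depend on $q$. The average error over $\W_q$ and $\V_q$ is exponentially small, uniformly over the enlarged set. A message set of rate zero is taken to be a singleton.

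Append $n-n_1$ fixed \emph{pilot} symbols whose type tends to the uniform PMF. The type of the extended codewords tends to a positive PMF $P'$, and for small $\eta$ we have $g(P')<\Gamma$ and $\Lambda_\W(P')>\Lambda$. Suppose the $n$ symbols are permuted by a uniformly drawn $\pi$, which the receivers undo. Given its type $q$, the state sequence affecting the data symbols is uniform on its type class, and $l(q)\le\Lambda/(1-2\eta)$. That uniform law is at most a polynomial multiple of $q^{n_1}$. The error averaged over $\pi$ is thus exponentially small for every admissible $\mathbf s$.

\emph{Step 2: Comparisons.}
The \emph{pattern} of $\pi$ is the permuted codeword with every data symbol replaced by $*$. It does not depend on the messages. Extend $\V$ to a channel $\tilde\V$ on $\set X\cup\{*\}$ by $\tilde\V_s(\cdot|*)=\sum_xP(x)\V_s(\cdot|x)$. A symmetrizer $\J$ of $\tilde\V$ restricts to a symmetrizer of $\V$, and
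\[
\V_{\J_*}(\cdot|x)=\sum_{x'}P(x')\V_{\J_x}(\cdot|x')=\sum_{x'}P(x')\V_{\J_{x'}}(\cdot|x).
\]
Hence $l(\J_*)\ge\underline\Lambda_\V(P)$. The limiting type $\tilde P$ of the patterns is positive, and $\Lambda_{\tilde\V}(\tilde P)\ge(1-\eta)\underline\Lambda_\V(P)>\Lambda$ for small $\eta$.

Apply Lemma~\ref{lem:duel} to $(\tilde\V,\tilde P)$ and to $(\W,P')$. For uniform $\pi$, the pattern and the codeword are jointly uniform on a type class. Compare again with the IID law and use Hoeffding's inequality. For some $c>0$ and all large $n$, the true pattern fails to beat any one fixed pattern, given $Z^n$, with probability at most $e^{-cn}$. The same holds for the true codeword against any one fixed permuted codeword, given $Y^n$.

\emph{Step 3: Thinning.}
Feed $\W$, in state sequence $\mathbf s$, with a sequence drawn uniformly from the type class of the extended codewords. Apply the $Y$-decoder to the first $n_1$ outputs. Call a value of either message \emph{heavy for $\mathbf s$} if it is produced with probability above $n^{-10}$. In each message set of positive rate, retain each value independently with probability $n^{-5}$. By Chernoff's bound, the total probability of the retained values that are not heavy exceeds $2n^{-5}$ with probability at most $e^{-n^5/3}$. We may therefore fix retained sets, each of relative size at least $n^{-5}/2$, for which this happens for no $\mathbf s\in\set S^n$. From now on only retained messages are sent. The error in Step~1 remains exponentially small.

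The \emph{candidate} of a permutation $\pi'$ is the message pair that Receiver~$Y$ decodes after undoing $\pi'$. Suppose a uniform message pair is sent using $\pi$. Let $e_{\mathbf s}(\pi,\pi')$ be the probability that at least one of the following occurs: the pattern of $\pi$ fails to beat that of $\pi'$; or the candidate of $\pi'$ is retained and the true codeword fails to beat the candidate's codeword permuted by $\pi'$. For fixed $\pi'$ and uniform $\pi$, the candidate has the law considered above, with $\mathbf s$ permuted by $\pi'^{-1}$. At most $n^{20}$ pairs have both entries heavy, so for large $n$
\begin{equation}\label{eq:pair}
\E_\pi\, e_{\mathbf s}(\pi,\pi')\le4n^{-5}+(n^{20}+1)e^{-cn}\le5n^{-5}.
\end{equation}

\emph{Step 4: A deterministic code.}
Draw $\pi_1,\dots,\pi_{n^2}$ independently and uniformly. Append an index $\kappa\in[n^2]$ to the common message, and send with $\pi_\kappa$. Receiver~$Z$ selects the index whose pattern beats all others, and then decodes. Receiver~$Y$ selects the retained candidate whose codeword beats those of all other retained candidates. Let $e_{\mathbf s}(\pi)$ denote the error probability when $\pi$ is known. The overall error is at most the average over $\kappa$ of
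\[
e_{\mathbf s}(\pi_\kappa)+\min\Bigl\{1,\sum_{\kappa'<\kappa}e_{\mathbf s}(\pi_\kappa,\pi_{\kappa'})\Bigr\}+\min\Bigl\{1,\sum_{\kappa'>\kappa}e_{\mathbf s}(\pi_\kappa,\pi_{\kappa'})\Bigr\}.
\]
The first two terms have conditional mean $o(1)$ given the earlier permutations, and the third has conditional mean $o(1)$ given the later ones, by Step~1 and~\eqref{eq:pair}. By Azuma's inequality each of the three averages is at most $n^{-1/4}+o(1)$, except with probability $e^{-\Omega(n^{3/2})}$. A union bound over the admissible $\mathbf s$ yields a good choice of permutations.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:formula}]
If $\Lambda>\Lambda^\star$, then $\CO$ is empty, so assume $\Lambda<\Lambda^\star$. In a symmetrizer we may replace each $\J_x$ by the cheapest PMF inducing the same channel. Thus $\Lambda_\V(P)=\min_\J\sum_xP(x)\bar l(\V_{\J_x})$, and this equals $\underline\Lambda_\V(P)$ when $\bar l$ is affine.

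Mixing a PMF that attains $\Lambda^\star$ with a little of a zero-cost letter gives a PMF $P^\circ$ that satisfies the three inequalities defining $\set P$ strictly. Given $p_{U,X}$ with $p_X\in\set P$, let $U$ take a new value with small probability, under which $X\sim P^\circ$. By concavity Proposition~\ref{prop:inner} applies to the result. Let that probability tend to zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse part of Theorem~\ref{thm:formula}]
Take reliable codes. Pass to a subsequence along which the law of the type of the transmitted codeword converges weakly. We claim that the limit is supported on $\set P$.

Suppose it gives positive mass to $\{\Lambda_\V<\Lambda\}$. Then for some symmetrizer $\J$ and some $\delta>0$, at least a fraction $\delta$ of the codewords eventually satisfy $\sum_i l(\J_{x_i})\le n(\Lambda-\delta)$. Draw two message pairs independently from this fraction. Send the first, and draw the states by applying $\J$ to the codeword of the second. The states are admissible with probability tending to one, so Receiver~$Z$ errs with vanishing probability. But the law of $Z^n$ is symmetric in the two pairs, and their common messages differ with probability tending to one. The error is thus at least $1/2-o(1)$, a contradiction. The same argument applies to $\W$. Since $\set P$ is convex, the average codeword type converges to a point of $\set P$.

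We next bound the rates. Fix a small $\delta>0$ and let $\set Q_\delta=\{q:l(q)\le\Lambda-\delta\}$. For $q,q'\in\set Q_\delta$, generate $Y^n$ through $\W_q$ and $Z^n$ through $\V_{q'}$, independently given $X^n$. Each receiver's error depends only on its own channel, and vanishes uniformly in $(q,q')$. Let $i$ be uniform on $[n]$, and set $U=(i,\Mc,Y_{i+1}^n,Z^{i-1})$ and $X=X_i$. Fano's inequality and Csisz\'ar's sum identity give, as in~\cite[Sec.~III]{KL},
\begin{subequations}\label{eq:fano}
\begin{align}
\Rc&\le I(U;Z_{q'})+o(1),\\
\Rc+\Rp&\le I(U;Z_{q'})+I(X;Y_q|U)+o(1),\\
\Rc+\Rp&\le I(X;Y_q)+o(1).
\end{align}
\end{subequations}
The PMF $p_{U,X}$ depends continuously on $(q,q')$, and $p_X$ does not depend on them at all.

In~\cite{KL} the states are chosen one at a time. Since both channels now vary, we use a fixed point instead. Map $(q,q')$ to
\[
\operatorname*{arg\,min}_{\tilde q\in\set Q_\delta}I(X;Y_{\tilde q}|U)\ \times\ \operatorname*{arg\,min}_{\tilde q\in\set Q_\delta}I(U;Z_{\tilde q}),
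\]
evaluated under the PMF $p_{U,X}$ that $(q,q')$ induces. This correspondence has a closed graph. Its values are nonempty, and they are convex because mutual information is convex in the channel. By Kakutani's theorem it has a fixed point. There the first two bounds in~\eqref{eq:fano} hold with each term minimized over $\set Q_\delta$. The third holds for every $q\in\set Q_\delta$. Let $n\to\infty$ and then $\delta\downarrow0$. Uniform continuity in $q$ and Proposition~\ref{prop:card} give $(\Rc,\Rp)\in\CO$.
\end{IEEEproof}

\section{Proof of Uncomputability}

Each input letter of our channel will contain ``source'' registers and ``copy'' registers. A high private rate forces the sources to be nearly uniform. The threat of symmetrization forces the copies to determine most of the sources. A high common rate then forces the copies to depend on the sources through permutations of time. These permutations must pass a test whose satisfiability is undecidable.

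\subsection{An undecidable problem}

We use the following theorem of Bowen, Chapman, Lubotzky, and Vidick. It is the second main theorem of~\cite{BCLV} composed with the main theorem of~\cite{BCV}, with the challenges of the subgroup test merged into one.

\begin{theorem}[\cite{BCLV,BCV}]\label{thm:BCLV}
From a Turing machine one can compute a finite set $\set K$ of words in a finitely generated free group, a family $\set D$ of subsets of $\set K$, and a rational $\lambda>0$ with the following property. Call a point of a finite action of the group good if the set of words of $\set K$ that fix it belongs to $\set D$. If the machine halts, some finite action has only good points. Otherwise, in every finite action at least a fraction $\lambda$ of the points are not good.
\end{theorem}

We need a version that only asks for points to be fixed. Let $\Omega_n=[n]\times\{0,1\}$, and let $\iota$ flip the second coordinate. A \emph{word} is now an expression $\gamma_1\iota^{e_1}\cdots\gamma_\nu\iota^{e_\nu}$, with $\nu\ge1$, generators $\gamma_k$, and $e_k\in\{0,1\}$. An \emph{assignment} gives each generator a permutation of $\Omega_n$, and words act from left to right. A \emph{test} is a finite nonempty family $\set F$ of finite sets of words. A point \emph{passes} if, for some $F\in\set F$, all words in $F$ fix it.

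\begin{lemma}\label{lem:test}
From a Turing machine one can compute a test and a rational $\lambda'>0$ as follows. If the machine halts, all points pass under some assignment. Otherwise at least a fraction $\lambda'$ fail under every assignment, for every $n$.
\end{lemma}
\begin{IEEEproof}
For each $w\in\set K$ add generators $\alpha_{w,1},\alpha_{w,2},\alpha_{w,3}$. For each generator $\gamma$ add a generator $\bar\gamma$ that replaces $\gamma^{-1}$, and write the empty word as $\gamma\bar\gamma$. A member of $\set F$ is formed from some $\set K_0\in\set D$ by taking all the words $\gamma\bar\gamma$, the words of $\set K_0$, and, for each $w\in\set K\setminus\set K_0$, one of the three words $w\,\alpha_{w,c}\,\iota\,\bar\alpha_{w,c}$. We also include one set $\{\gamma,\gamma\iota\}$, which no point satisfies, so that $\set F$ is nonempty.

Given an action with only good points, take two disjoint copies of it on $\Omega_n$. The pairs $\{i,w(i)\}$ with $w(i)\ne i$ split into three matchings. Each extends to a perfect matching, which as an involution is conjugate to $\iota$. Choosing the $\alpha_{w,c}$ to be the conjugating permutations makes all points pass.

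Conversely, suppose a fraction $\delta$ fail. Then $\bar\gamma$ differs from $\gamma^{-1}$ on at most a fraction $\delta$ of the points. Replace it by $\gamma^{-1}$. If $\ell$ is the total length of the words, at most a further fraction $\ell\delta$ fail. Conjugates of $\iota$ have no fixed points, so every point that now passes is good. We may thus take $\lambda'=\lambda/(1+\ell)$.
\end{IEEEproof}

\subsection{The channel}

Fix the test. Call each occurrence of a generator in a word of $\bigcup\set F$ a \emph{port}. Number the ports $a=1,\dots,d$, and let $\gamma(a)$ be the generator of port $a$. For an integer $m\ge3$, to be chosen at the end, put
\[
\eps=\frac1{4d},\qquad p_a=(d+a)m,\qquad \bar p=2\sum_ap_a,\qquad T=\bar p+2.
\]

\emph{Input.} A letter consists of a \emph{tag} $\tau\in\{0,1\}^T$ and two \emph{points}. The points of $n$ letters are identified with $\Omega_n$. Each point carries a \emph{label} $F\in\set F$ and the following binary registers, for every port $a$ and generator $\gamma$:
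\begin{center}
\begin{tabular}{l|ccc}
source & $A_a$ & $B_\gamma$ & $C_a$\\
copy & $A'_a$ & $B'_\gamma$ & $C'_a$\\ \hline
length & $m$ & $m^2$ & $m^2p_a$
\end{tabular}
\end{center}
It also carries an \emph{offset} $u_a\in\{0,1\}^{p_a}$ for every port. The encoder chooses all these fields freely. Let $L$ be the number of source bits per letter.

A \emph{slot} is a pair $j=(a,i)$ of a port and a point. Write
\[
\Sigma_j=(A_a,B_{\gamma(a)},C_a)(i),\qquad \Sigma'_j=(A'_a,B'_{\gamma(a)},C'_a)(i),\qquad u_j=u_a(i),\qquad p_j=p_a.
\]
For a set $R$ of slots, $\Sigma_R$ denotes the source bits that occur in some $\Sigma_j$ with $j\in R$. We define $\Sigma'_R$, $A'_R$, and so on likewise, and we put $p(R)=\sum_{j\in R}p_j$. A register name without a subscript denotes all registers of that kind, and $\Sigma=(A,B,C)$.

For a word $w=\gamma_1\iota^{e_1}\cdots\gamma_\nu\iota^{e_\nu}$ with ports $a_1,\dots,a_\nu$, put $a_{\nu+1}=a_1$ and define, modulo two,
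\[
E_{w,k}(i)=A'_{a_k}(\iota^{e_k}i)+A_{a_{k+1}}(i),\qquad k=1,\dots,\nu.
\]
These sums are functions of the letter containing $i$. We call them \emph{inner} for $k<\nu$ and \emph{closing} for $k=\nu$. Define two functions of a letter $x$:
\begin{itemize}
\item $\psi(x)$ lists the labels, $B'$, $C'$, and the inner sums;
\item $\varphi(x)\in\{0,1\}^r$ lists $B$, $C$, and the closing sums, with $E_{w,\nu}(i)$ replaced by zeros unless $w$ belongs to the label of $i$.
\end{itemize}

\emph{Output $Y$.} Receiver~$Y$ observes the tag and all the source bits.

\emph{Output $Z$.} There is a state $\bot$ of cost zero, in which Receiver~$Z$ observes the following, all random choices being independent:
\begin{itemize}
\item the tag, erased with probability $1/2$;
\item a set $S$ that contains each slot with probability $\eps$, together with $\Sigma_S$;
\item for every slot $j$, a uniform binary matrix $\mathsf M_j$ and the \emph{checksum} $K_j=\mathsf M_j\Sigma'_j+u_j\in\{0,1\}^{p_j}$.
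\end{itemize}

The remaining states produce \emph{tokens} $(\tau,\psi,h,\xi)$, where $h\in\{0,1\}^r$ and $\xi\in\{\pm1\}$. The token of an input $x$ carries the tag of $x$ and $\psi(x)$. Its $h$ is uniform, and given $h$ its sign $\xi$ has mean $\frac12(-1)^{\langle h,\varphi(x)\rangle}$. A state is a tuple $(\tau,\psi,h,\theta)$ with $\theta\in\{-1,0,1\}$. It costs $|\theta|$, and its token is $(\tau,\psi,h,\xi)$ with $\xi$ of mean $\theta$. In such a state, $Z$ is the \emph{unordered} pair formed by the independently drawn tokens of the input and of the state. Finally,
\[
\Lambda=\frac12-\frac1r,\qquad \beta=L+T+2\eps\bar p.
\]

\subsection{The halting case}

\begin{proposition}\label{prop:halt}
If all points pass under some assignment $(\sigma_\gamma)$ on $\Omega_k$, then $(T/2+\eps\bar p,\,L)\in\Cdet$.
\end{proposition}
\begin{IEEEproof}
We apply Proposition~\ref{prop:inner} to the $k$-letter extension of the channel. Let $U$ consist of the tags and offsets, drawn uniformly. Draw the sources uniformly and independently of $U$. Label each point by a set $F$ with which it passes, and define the copies by
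\[
\Sigma'_{(a,\sigma_{\gamma(a)}i)}=\Sigma_{(a,i)}.
\]
Let $P$ be the law of $X^k$. If $w$ fixes $i$, the sums $E_{w,1},\dots,E_{w,\nu}$ along the trajectory of $i$ add up to zero. Hence, under $P$, the sequence $\varphi^k$ is a function of $\psi^k$.

\emph{Rates.} We have $I(X^k;Y^k|U)=kL$ and $I(X^k;Y^k)=k(L+T)$. Suppose that $N$ of the $k$ states differ from $\bot$. At those letters Receiver~$Z$ learns the tag up to one bit. At the others it learns the tag with probability $1/2$. It also learns the offset of slot $(a,\sigma_{\gamma(a)}i)$ whenever $(a,i)\in S$ and both points lie in letters with state $\bot$. So under every state law on $\set S^k$,
\[
I(U;Z^k)\ge\E\bigl[N(T-1)+(k-N)T/2+\eps\bar p(k-2N)\bigr]\ge k(T/2+\eps\bar p),
\]
because $T/2-1=\bar p/2\ge2\eps\bar p$. Thus $k$ times the stated pair lies in $\Reg(p_{U,X^k})$.

\emph{Symmetrization.} The channel to $Y$ has no symmetrizer. Let $\J$ symmetrize the $k$-letter channel to $Z$. Given $\mathbf x$, choose $\mathbf x'$ whose tag differs from that of $\mathbf x$ in every position. The outputs in state $\bot$ form a separate alphabet, and on it $x_i$ and $x_i'$ have different laws. Symmetry of the $i$th marginal therefore forces $\J_{\mathbf x}$ and $\J_{\mathbf x'}$ never to use $\bot$.

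Encode a law on token sequences $\zeta^k$ by the polynomial $\sum\Pr[\zeta^k]\prod_i z_{i,\zeta_i}$. Let $f_{\mathbf x}$ encode the tokens of $\mathbf x$, and let $\tilde f_{\mathbf x}$ encode those produced by $\J_{\mathbf x}$. Forming unordered pairs multiplies polynomials, so symmetry reads $f_{\mathbf x}\tilde f_{\mathbf x'}=f_{\mathbf x'}\tilde f_{\mathbf x}$. The polynomials $f_{\mathbf x}$ and $f_{\mathbf x'}$ have no variable in common, so $f_{\mathbf x}$ divides $\tilde f_{\mathbf x}$. Both have degree $k$ and coefficient sum one. Hence $\tilde f_{\mathbf x}=f_{\mathbf x}$.

Now let a state law induce the channel $\sum_{\mathbf x}P(\mathbf x)\V_{\J_{\mathbf x}}$. It never uses $\bot$. Cancelling the input's polynomial shows that its tokens have the same law as those of $X^k\sim P$. Compute $\varphi^k$ from the $\psi^k$ in these tokens. Then
\[
\E\sum_i|\theta_i|\ge\E\sum_i\theta_i(-1)^{\langle h_i,\varphi_i\rangle}=\E\sum_i\xi_i(-1)^{\langle h_i,\varphi_i\rangle}=\frac k2>k\Lambda.
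\]
So Proposition~\ref{prop:inner} applies. It also applies with a slightly larger budget, which lets us pad to blocklengths not divisible by $k$.
\end{IEEEproof}

\subsection{What the jammer enforces}

Consider any reliable sequence of codes for this channel. Let $G(\mathbf x')$ be the probability that Receiver~$Z$ decodes correctly when the messages are uniform and the jammer's tokens are distributed as those of $\mathbf x'$. It depends on $\mathbf x'$ only through $(\tau^n,\psi^n,\varphi^n)$. Producing these tokens costs $1/2$ per letter, which exceeds the budget. Nevertheless, $G$ cannot often be small.

\begin{proposition}\label{prop:jam}
For large $n$ and every $(\tau^n,\psi^n)$, at most $2^{20n}$ sequences $\varphi^n$ have $G\le3/4$.
\end{proposition}
\begin{IEEEproof}
Fix $(\tau^n,\psi^n)$. For $\theta\in[-1,1]^n$, let $G_h(\theta)\in[0,1]$ be the probability of correct decoding when the jammer's tokens are $(\tau_i,\psi_i,h_i,\xi_i)$, with independent signs of means $\theta_i$. This function is affine in each $\theta_i$. Also $G=\E_hG_h(b/2)$, where $h=h^n$ is uniform and $b_i=(-1)^{\langle h_i,\varphi_i\rangle}$. The jammer can realize $\theta$ by independent states of mean costs $|\theta_i|$. By Chebyshev's inequality and reliability, there are $\delta_n\to0$ with
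\begin{equation}\label{eq:cheap}
G_h(\theta)\ge1-\delta_n\qquad\text{whenever}\quad\sum_i|\theta_i|\le n\Bigl(\frac12-\frac5{4r}\Bigr).
\end{equation}

Suppose more than $2^{20n}$ sequences have $G\le3/4$, and draw $\varphi^n$ uniformly from them. Following~\cite{GLMWZ}, choose a maximal set $I_0\subseteq[n]$ on which some value has probability at least $2^{-10|I_0|}$, and condition on that value. Let $I=[n]\setminus I_0$. More than $2^{10n}$ sequences remain, so $|I|\ge10n/r$. By maximality, every value on a set $I'\subseteq I$ now has probability at most $2^{-10|I'|}$.

Given $h$, the signs $b_i$ are fixed outside $I$. Let $D_h$ be the divergence, in nats, of the law of $b_I$ from the uniform law. The mean over $h$ of $(\E_\varphi\prod_{i\in I'}b_i)^2$ is the collision probability of $\varphi_{I'}$. By Parseval's identity and Jensen's inequality,
\begin{equation}\label{eq:div}
\E_hD_h\le\ln\sum_{I'\subseteq I}2^{-10|I'|}\le2^{-10}|I|.
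\end{equation}

Suppose for a moment that $b_I$ is uniform. Since $\cosh(v/2)\le\frac34+\frac14\cosh v$, the mean of the exponential of an affine function does not decrease when $b_i/2$ is replaced by a symmetric $\theta_i\in\{-1,0,1\}$ that is nonzero with probability $1/4$. Make this replacement for one $i\in I$ at a time, and put $\kappa=|I|/32$. By Hoeffding's inequality, $\sum_{i\in I}|\theta_i|\le3|I|/8$ except with probability $e^{-\kappa}$. In that event the sum over all $n$ coordinates is at most $n/2-|I|/8$, so~\eqref{eq:cheap} applies. Hence
\[
\E_{\textnormal{unif}}\,e^{-\kappa G_h(b/2)}\le\E\,e^{-\kappa G_h(\theta)}\le2e^{-\kappa(1-\delta_n)}.
\]
For the actual law of $b$, the Donsker--Varadhan inequality now gives
$\E_\varphi G_h(b/2)\ge1-\delta_n-(D_h+\ln2)/\kappa$.
Averaging over $h$ and using~\eqref{eq:div}, we get $\E_\varphi G\ge31/32-o(1)$. This contradicts $G\le3/4$.
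\end{IEEEproof}

\subsection{From codes to permutations}

We need a lower bound on the entropy of checksums.

\begin{lemma}\label{lem:hash}
Let $\Theta=(\Theta_j)_{j\in\set J}$ be finite-valued, and let $K_j=f_j(\Theta_j)$. Assume that the random functions $f_j$ are independent of each other and of $\Theta$, and that $\Pr[f_j(v)=f_j(v')]\le2^{-p_j}$ for $v\ne v'$. Then there is a set $\Phi\subseteq\set J$, which is a function of $\Theta$, such that
\[
H(K|f)\ge H(\Theta_\Phi|\Phi)+\E\,p(\set J\setminus\Phi)-|\set J|.
\]
\end{lemma}
\begin{IEEEproof}
Let $\Phi(v)$ be a set $R$ that maximizes $\Pr[\Theta_R=v_R]\,2^{-p(\set J\setminus R)}$, and let $\mu(v)$ be the maximum. Splitting according to the set on which $\Theta$ agrees with $v$ gives $\Pr[f(\Theta)=f(v)]\le2^{|\set J|}\mu(v)$. By Jensen's inequality, $H(K|f)\ge-\E\log\mu(\Theta)-|\set J|$. Now use that, given $\Phi$, cross-entropy is at least entropy.
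\end{IEEEproof}

In the rest of this section, the constants in $O(\cdot)$ are computable from the test and $\Delta$. They depend on neither $m$ nor the code. The blocklength is taken large after $m$ is fixed.

\begin{proposition}\label{prop:sound}
If some achievable pair has $2\Rc+\Rp\ge\beta-\Delta$, then under some assignment only a fraction $O(m^{-1/2})$ of the points fail.
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: Entropy bounds.}
If the jammer imitates an independent uniform codeword $\mathbf X'$, the output is symmetric in the two codewords. So $\E\,G(\mathbf X')\le1/2+o(1)$, and at least a quarter of the message pairs have $G\le3/4$. From now on the message pair is uniform over these. The error still vanishes, $H(\Mc)\ge n\Rc-o(n)$, and $H(\Mp|\Mc)\ge n\Rp-o(n)$. Put
\[
U=(\Mc,\tau^n),\qquad D=nL-H(\Sigma|U)\ge0.
\]
By Proposition~\ref{prop:jam},
\begin{equation}\label{eq:decode}
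H(\varphi^n|\psi^n,U)\le20n.
\end{equation}
Fano's inequality at Receiver~$Y$ gives
\begin{equation}\label{eq:Rp}
n\Rp\le H(\tau^n|\Mc)+nL-D+o(n).
\end{equation}

Now fix every state to $\bot$, and let $\set J=[d]\times\Omega_n$ be the set of slots. Condition on the channel's random choices. By Shearer's inequality, the unerased tags have entropy at least $\frac12H(\tau^n|\Mc)$ given $\Mc$. Each source bit is revealed with probability at most $d\eps=1/4$. By Shearer's inequality for divergence from a product law, $H(\Sigma_S|S,U)$ is thus at least the mean number of revealed bits minus $D/4$. Bounding the unconditional output entropy by the mean number of output bits, we get
\begin{equation}\label{eq:Rc}
n\Rc\le\tfrac12nT-\tfrac12H(\tau^n|\Mc)+\tfrac14D+n\bar p-H(K|\mathsf M,S,\Sigma_S,U)+o(n).
\end{equation}
Adding~\eqref{eq:Rp} to twice~\eqref{eq:Rc} and using $2\Rc+\Rp\ge\beta-\Delta$ yields
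\[
\tfrac14D+H(K|\mathsf M,S,\Sigma_S,U)\le(1-\eps)n\bar p+O(n).
\]

Apply Lemma~\ref{lem:hash} to $\Theta_j=(\Sigma'_j,u_j)$, conditionally on $(S,\Sigma_S,U)$. It gives a set $\Phi(S)$, which depends on $S$ and on the messages. Put
\[
\Upsilon=H\bigl(\Sigma'_{\Phi(S)}\,\big|\,\Phi(S),S,\Sigma_S,U\bigr),\qquad
e=\E\,p(\set J\setminus\Phi(S))-(1-\eps)n\bar p.
\]
Then
\begin{equation}\label{eq:upper}
D/4+\Upsilon+e\le O(n).
\end{equation}
Apart from $C'$, the sequence $\psi^n$ has $O(m^2n)$ bits. So~\eqref{eq:decode} gives
\begin{align*}
\Upsilon+m^2\,\E\,p(\set J\setminus\Phi(S))+O(n)&\ge H(C'|S,\Sigma_S,U)\\
&\ge H(C|S,\Sigma_S,U)-O(m^2n)\\
&\ge m^2(1-\eps)n\bar p-D-O(m^2n).
\end{align*}
That is, $e\ge-(D+\Upsilon)/m^2-O(n)$. Together with~\eqref{eq:upper} and $m\ge3$, this shows that
\begin{equation}\label{eq:small}
D,\ \Upsilon,\ |e|\ =\ O(n).
\end{equation}

\emph{Step 2: Conditioning.}
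The remaining steps use $O(1)$ random sets of slots or points. Let $\Pi$ consist of $U$, the labels, and all these sets. The maps constructed below are not part of $\Pi$; only the images and preimages of the sets we use are. Thus $H(\Pi|U)=O(n)$. Write $H_*$ for entropy conditional on $\Pi$. For sets of bit positions determined by $\Pi$ we have three facts.
\begin{enumerate}
\item[(i)] A set of source bits has $H_*$ at least its mean size minus $O(n)$, even given the other source bits. This follows from $D=O(n)$.
\item[(ii)] A set of bits of $(B',C')$ has $H_*$ at least its mean size minus $O(mn)$. Indeed, the rest of $\psi^n$ has $O(mn)$ bits, so $H_*(B',C')\ge H_*(B,C)-O(mn)$ by~\eqref{eq:decode}.
\item[(iii)] Let $\Sigma^1,\Sigma^2$ be sets of source bits with intersection $\Sigma^0$. Then every chance variable $\Theta$ satisfies
\[
H_*(\Theta|\Sigma^0)\le H_*(\Theta|\Sigma^1)+H_*(\Theta|\Sigma^2)+O(n).
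\]
Indeed, this always holds with $I(\Sigma^1;\Sigma^2|\Sigma^0,\Pi)$ as the last term, and (i) bounds that term.
\end{enumerate}

\emph{Step 3: Each slot follows one slot.}
Let $N=1/\eps=4d$. Partition $\set J$ into $S_1,\dots,S_N$ by assigning the slots uniformly and independently, and independently of the messages. Each $S_c$ is distributed as $S$. For $c\ne c'$, the sets $\Sigma_{S_c}$ and $\Sigma_{S_{c'}}$ share only bits of $B$. By~\eqref{eq:small} and (iii), the registers $C'$ on $\Phi(S_c)\cap\Phi(S_{c'})$ thus have $H_*=O(m^2n)$. By (ii), this intersection has mean size $O(n/m)$. Moreover $\sum_c\E\,p(\Phi(S_c))\ge p(\set J)-O(n)$, and $m\le p_j\le2dm$. So on average only $O(n/m)$ slots fail to lie in exactly one $\Phi(S_c)$.

We now argue as in Kalai's Fourier proof of Arrow's theorem~\cite{Kalai}. Fix the messages and a slot $j'$. Let $\chi(S)$ indicate that $j'\in\Phi(S)$, and let $\eta=\Pr[\sum_c\chi(S_c)\ne1]$. Let $\omega_k$ be the Fourier weight of $\chi$ at level $k$ under the $\eps$-biased measure. The indicators that a slot lies in two different classes have correlation $-1/(N-1)$. Hence
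\[
N^2\eta\ge\E\Bigl(\sum_c\chi(S_c)-1\Bigr)^2=(N\,\E\chi-1)^2+N\sum_{k\ge1}\omega_k\Bigl(1+\frac{(-1)^k}{(N-1)^{k-1}}\Bigr).
\]
The last factor is zero for $k=1$ and at least $1/2$ for $k\ge2$. So $|\E\chi-\eps|=O(\sqrt\eta)$ and $\sum_{k\ge2}\omega_k=O(\eta)$.

We use the biased form of the Friedgut--Kalai--Naor theorem~\cite{FKN}, proved in~\cite{JOW} and restated in~\cite[Theorem~1]{Nayar}: a $\pm1$-valued function of IID bits with Fourier weight $\omega$ above level one is within $L^2$-distance $8\omega^{1/4}$ of a function of one bit. After rounding, $\chi$ agrees with a Boolean function of one bit except with probability $O(\sqrt\eta)$. The four such functions have means $0,\eps,1-\eps,1$. When $\eta$ is below a constant depending only on $d$, the function must therefore be the indicator that some slot $\rho(j')$ lies in $S$. For larger $\eta$ choose $\rho(j')$ arbitrarily, since the bound $O(\sqrt\eta)$ is then trivial. We obtain a map $\rho\colon\set J\to\set J$ that depends only on the messages. By Jensen's inequality,
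\begin{equation}\label{eq:dict}
\E\,\bigl|\Phi(S)\,\triangle\,\rho^{-1}S\bigr|=O(m^{-1/2}n).
\end{equation}

\emph{Step 4: Locality.}
We claim that every set $R\subseteq\set J$ that is a function of the messages satisfies
\begin{subequations}\label{eq:local}
\begin{align}
H_*(A'_{\rho^{-1}R}|\Sigma_R)&=O(m^{1/2}n),\label{eq:localA}\\
H_*(B'_{\rho^{-1}R}|\Sigma_R)&=O(m^{3/2}n),\label{eq:localB}\\
H_*(C'_{\rho^{-1}R}|\Sigma_R)&=O(m^{5/2}n).\label{eq:localC}
\end{align}
\end{subequations}
By~\eqref{eq:small} and~\eqref{eq:dict}, these bounds hold with $R$ replaced by any set that, given the messages, is distributed as $S$. Couple $S_c$ with a second such set $\tilde S_c$ so that the two agree on $R$, and so that at each point at most one of $S_c\setminus R$ and $\tilde S_c\setminus R$ contains a slot. This is possible because each does so with probability at most $1/4$. The bits common to $\Sigma_{S_c}$ and $\Sigma_{\tilde S_c}$ are then exactly $\Sigma_{S_c\cap R}$. By (iii) the bounds hold for $S_c\cap R$. Summing over $c$ proves~\eqref{eq:local}.

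\emph{Step 5: One permutation per port.}
By (ii) and~\eqref{eq:localC},
\[
m^2\,\E\,p(\rho^{-1}R)\le H_*(\Sigma_R)+O(m^{5/2}n)\le m^2\,\E\,p(R)+O(m^{5/2}n).
\]
Take $R=\{j:p(\rho^{-1}j)>p_j\}$. Since $\sum_jp(\rho^{-1}j)=\sum_jp_j$, we get $\E\sum_j|p(\rho^{-1}j)-p_j|=O(m^{1/2}n)$. All weights are multiples of $m$. So on average all but $O(m^{-1/2}n)$ slots satisfy $p(\rho^{-1}j)=p_j$. The weights $p_a$ are distinct and lie in $(dm,2dm]$. Such a slot therefore has exactly one preimage, and that preimage has the same port.

Extend these partial bijections to permutations $\sigma_a$ of $\Omega_n$, which depend on the messages. For a set $R_0$ of points, the bounds~\eqref{eq:local} with $R=\{a\}\times R_0$ remain valid when $\rho^{-1}R$ is replaced by $\{a\}\times\sigma_aR_0$.

We shall twice use the following observation. Any set of points moved by a permutation $\pi$ has a subset $R_0$, of at least a third of its size, with $\pi R_0\cap R_0=\emptyset$. To see this, color the nontrivial cycles properly with three colors.

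\emph{Step 6: One permutation per generator.}
Let $\gamma(a)=\gamma(a')=\gamma$ and $\pi=\sigma_{a'}^{-1}\circ\sigma_a$. Apply the observation to all the points that $\pi$ moves. By~\eqref{eq:localB}, the registers $B'_\gamma$ on $\sigma_aR_0=\sigma_{a'}(\pi R_0)$ have $H_*=O(m^{3/2}n)$ given either $\Sigma_{\{a\}\times R_0}$ or $\Sigma_{\{a'\}\times\pi R_0}$. These two sets of bits are disjoint. By (iii) and (ii), $m^2\,\E|R_0|=O(m^{3/2}n)$. So on average $\sigma_a$ and $\sigma_{a'}$ differ at $O(m^{-1/2}n)$ points.

\emph{Step 7: The labels are truthful.}
In this step, ``determine'' means that the remaining $H_*$ is $O(m^{1/2}n)$. Let $E$ denote all the inner sums, and let $\Xi=(B,C,E)$. For a word $w$ with ports $a_1,\dots,a_\nu$, let $\pi_w$ be its action when the generator at port $a_k$ acts as $\sigma_{a_k}$. Use~\eqref{eq:localA} and the inner sums alternately along the word. For any set $R_0$ of points that is a function of the messages, this shows that
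\begin{equation}\label{eq:chain}
\Xi\text{ and }\bigl(A_{a_1}(i)\bigr)_{i\in R_0}\text{ determine }\bigl(A'_{a_\nu}(\iota^{e_\nu}i)\bigr)_{i\in\pi_wR_0}.
\end{equation}
With $R_0=\Omega_n$, the same argument shows that $\Xi$ and the registers $A_{a_1}$ of all the words determine $\Sigma$. These variables comprise exactly $nL$ bits. By (i),
\begin{equation}\label{eq:uniform}
\text{$\Xi$ and the registers $A_{a_1}$ have full joint entropy $H_*$, up to $O(m^{1/2}n)$.}
\end{equation}
Since $(B',C')$ has as many bits as $(B,C)$, it follows from~\eqref{eq:uniform} and~\eqref{eq:decode} that
\[
H_*(B',C'|\Xi)=H_*(B',C'|E)-H_*(B,C|E)+H_*(B,C|B',C',E)=O(m^{1/2}n).
\]
So $\Xi$ determines $\psi^n$, and by~\eqref{eq:decode} it determines $\varphi^n$.

Apply the observation of Step~5 to the points that $\pi_w$ moves although their label contains $w$. The resulting set satisfies $R_0\subseteq\pi_w(\Omega_n\setminus R_0)$. By~\eqref{eq:chain}, $\Xi$ and the values of $A_{a_1}$ outside $R_0$ determine $A'_{a_\nu}(\iota^{e_\nu}i)$ for $i\in R_0$. The closing sums on $R_0$ are part of $\varphi^n$, so they also determine $A_{a_1}$ on $R_0$. By~\eqref{eq:uniform}, $m\,\E|R_0|=O(m^{1/2}n)$.

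Finally, assign to each generator the permutation of one of its ports. By Steps~6 and~7, on average all but $O(m^{-1/2}n)$ points are fixed by every word in their label. Some message pair does at least as well as the average.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:uncomputable}]
Compute the test and $\lambda'$ of Lemma~\ref{lem:test}. Choose $m$ so large that the fraction in Proposition~\ref{prop:sound} is below $\lambda'$, and output the channel and $\beta$. If the machine halts, Proposition~\ref{prop:halt} gives a pair with $2\Rc+\Rp=\beta$. If it does not, Proposition~\ref{prop:sound} rules out every achievable pair with $2\Rc+\Rp\ge\beta-\Delta$.
\end{IEEEproof}

\section{Example}

Let $\set X=\set S=\{0,1\}$, let $Y=X$, and let $Z=X+s$ with integer addition. Take $l(s)=s$ and $0<\Lambda<1$, with no input constraint. The channel to $Z$ is the adder channel of~\cite{CN}. Its only symmetrizer sets $s=x$, so $\Lambda_\V(P)=P(1)$. The channel to $Y$ has no symmetrizer, and thus $\Lambda^\star=1$. There are two states, so the cost is affine at $Z$.

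The third bound in~\eqref{eq:region} is redundant here, because $I(U;Z_q)\le I(U;X)$. By Theorem~\ref{thm:formula}, $\Cdet$ consists of the pairs satisfying
\begin{align*}
\Rc&\le\min_{q(1)\le\Lambda}I(U;Z_q),\\
\Rc+\Rp&\le\min_{q(1)\le\Lambda}I(U;Z_q)+H(X|U)
\end{align*}
for some $p_{U,X}$ with $\Pr[X=1]\ge\Lambda$.

For $\Lambda>1/2$ the largest private rate is therefore $H_{\textnormal b}(\Lambda)$, where $H_{\textnormal b}$ is the binary entropy function. With shared randomness it is one bit. A common stream of arbitrarily small rate thus costs the private stream $1-H_{\textnormal b}(\Lambda)$ bits, although the jammer has no access to the private stream's channel.

\end{document}
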